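\documentstyle[preprint]{jpsj}
\title{Exact Hole Transfer Curve of Incommensurate Spin Ladders
(Sr,Ca)$_{14}$Cu$_{24}$O$_{41}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
The transfer of holes from the chains to the ladders of
Sr$_{14-x}$Ca$_x$Cu$_{24}$O$_{41}$ is studied in the incommensurate
$t$-$J$-$V$ model of the chain, with the ladder left arbitrary. The limit of
localized holes is solved exactly at every filling. We then prove that hopping
and exchange of strength $\lambda$, below an explicit threshold, displace the
whole transfer curve by at most a constant times $\lambda$, uniformly in the
chain length. With published {\it ab initio} potentials, the localized limit
gives a chain potential of 0.48~eV at the onset of transfer for $x=0$, and of
0.98~eV for $x=13.6$. The former curve has an exact plateau at about two holes
per formula unit. The threshold on $\lambda$ lies well below the
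{\it ab initio} hopping.}

\kword{Sr$_{14-x}$Ca$_x$Cu$_{24}$O$_{41}$, hole transfer, incommensurate
modulation, Madelung potential, exact results}

\begin{document}
\sloppy
\maketitle

Superconductivity in Sr$_{14-x}$Ca$_x$Cu$_{24}$O$_{41}$~\cite{Uehara} is
attributed to holes which the Cu$_2$O$_3$ ladders receive from the CuO$_2$
chains. About six holes per formula unit are available, and the number $p$ on
the ladders is still disputed. For Ca-rich crystals three ranges have been
reported. (i) X-ray absorption and NMR give $p$ close to
one.~\cite{Nucker,Piskunov} (ii) The optical conductivity gives
$p=2.8$.~\cite{Osafune} (iii) A reanalysis of the x-ray data gives
$p>4$.~\cite{Rusydi1} Even the orbital character of the ladder holes is under
discussion.~\cite{Hua}

Mizuno, Tohyama and Maekawa~\cite{Mizuno} traced the transfer to the approach
of the (Sr,Ca) layers to the chains. They used uniformly spread charges, and
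stressed that only a trend can be obtained without covalency. Density
functional studies treat commensurate cells.~\cite{Arai,Ilakovac} Gell\'e and
Lepetit derived a $t$-$J$-$V$ model of the incommensurate chain, in which the
site energies are modulated by more than 1~eV.~\cite{GL1,GL2} They estimated
the transfer by filling the sites in order of energy without hopping, found the
Fermi level in a gap at $x=0$, and left the many-body problem open.~\cite{GL3}

In this letter, we obtain the relation between $p$ and the chain-ladder
potential difference in that model. First, the problem without hopping is
solved exactly, at every filling and for irrational misfit,
eq.~(\ref{exact}). Second, we prove that weak hopping and exchange change the
result only by a bounded shift of the potential, eq.~(\ref{main}). The second
statement covers compressible fillings as well as plateaus, and assumes no
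excitation gap. The closest rigorous results known to us concern the gaps of
quasiperiodic chains at weak coupling and Diophantine
frequency,~\cite{Mastropietro} and the Mott gap at half filling.~\cite{Grover}

Let $\gamma\simeq0.7$ be the ratio of the chain period to the ladder period,
taken to be irrational. The composition is
[(Sr,Ca)$_2$Cu$_2$O$_3$]$_\gamma$CuO$_2$, and a formula unit has 14 ladder
sites and $7/\gamma$ chain sites. A chain site carries either a Zhang-Rice
singlet ($n_j=0$) or an unpaired electron ($n_j=1$). Charge neutrality fixes
the electron density of the chain as
\begin{equation}
\sigma=\beta+\gamma p/7,\qquad \beta=2\gamma-1 .
\end{equation}
The chain Hamiltonian is
\begin{equation}
H=H_0+\sum_jT_j,\qquad
H_0=\sum_j\varepsilon_jn_j+V\sum_jn_jn_{j+1},
\end{equation}
with $V>0$ and open ends. Here $\varepsilon_j=\varepsilon(u_j)$ and
$u_j=u_0+j\gamma$, and $\varepsilon$ is a trigonometric polynomial of period
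one and mean zero. The Hermitian operator $T_j$ acts on the sites $j,j+1,j+2$,
conserves $N=\sum_jn_j$, depends continuously on $u_j$ modulo one, and obeys
$\|T_j\|\le\lambda$. It contains the first and second neighbor hopping and
exchange, and the weak modulation of $V$. The covalency inside a CuO$_4$ unit is
already included in the parameters.

Cutting the chain costs a bounded energy. By the usual subadditivity argument,
the ground-state energy per site $e(\sigma)$ therefore exists and is convex. We
neglect the chain-ladder hopping, which is below 20~meV,~\cite{GL3} and minimize
$(7/\gamma)e(\sigma)+E_L(p)-\phi p$. The convex function $E_L$ is the ladder
energy and is otherwise arbitrary. The quantity $\phi$ is the mean potential
energy gained by a hole on moving to the ladder, which the (Sr,Ca) layers
control.~\cite{Mizuno} The equilibrium condition is
\begin{equation}
\phi=E_L'(p)+\mu(\beta+\gamma p/7),\qquad \mu(\sigma)=e'(\sigma).
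\label{equil}
\end{equation}
At a kink the derivative stands for the interval between its one-sided values,
and $p=0$ for all smaller $\phi$. A subscript 0 will denote the case
$\lambda=0$.

We use one property of the modulation:

(S) {\it Among any $r$ consecutive bonds there is a steep one, that is, one
with $|\varepsilon_{j+1}-\varepsilon_j|\ge V+g_0$, where $g_0>0$.}

\noindent
Call a steep bond inverted if its upper site is occupied and its lower site is
empty. Moving the electron down creates at most one new repulsive pair, and so
lowers $H_0$ by at least $g_0$. Hence a ground state of $H_0-\mu N$ has no
inverted bond.

Both {\it ab initio} potentials in Table~I satisfy (S) for
$0.695\le\gamma\le0.705$. Let $v=u_j+\gamma/2$. For $x=0$ the step across a
bond is at least $1.12|\sin4\pi v|$~eV. Among five consecutive bonds, one has
$v$ within 0.035 of a maximum of this function, where it exceeds 1.01~eV. For
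$x=13.6$ and $0.08\le v\le0.24$ modulo one, the step is at least
$(1.60\sin2\pi v+1.08\sin4\pi v)$~eV, which exceeds 1.6~eV. Ten consecutive
values of $v$ leave no gap longer than 0.135, so one of them lies in this
interval.

We begin with the localized limit. Let $m_j$ be the increase in the minimal
value of $H_0-\mu N$ to the left of site $j$, including the bond $(j-1,j)$, when
$j$ is occupied. Minimizing over $n_j$ gives a recursion familiar from the
random-field Ising chain,~\cite{Derrida}
\begin{equation}
m_{j+1}=[\mu-\varepsilon_j-m_j],\qquad [z]\equiv\min\{\max\{z,0\},V\}.
\end{equation}
This recursion loses its memory at a steep bond $(j,j+1)$. Indeed, $m_{j+2}$ is
a continuous piecewise linear function of $m_j\in[0,V]$. Its slope is nonzero
only where neither bracket saturates. There we would have
$m_{j+2}=\varepsilon_j-\varepsilon_{j+1}+m_j$, which lies outside $[0,V]$, a
contradiction. By (S), the influence of the two half chains on a site of phase
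$u$ is thus given exactly by $r+1$ nested brackets,
\begin{equation}
m^\pm(u)=[\mu-\varepsilon(u\pm\gamma)-[\mu-\varepsilon(u\pm2\gamma)-\cdots
-[\mu-\varepsilon(u\pm(r+1)\gamma)]\cdots]].
\end{equation}
The site is occupied if $F(u)=\mu-\varepsilon(u)-m^+(u)-m^-(u)$ is positive,
and empty if it is negative.

Piecewise, $F$ is a constant plus an alternating sum of consecutive translates
of $\varepsilon$. The $k$th harmonic of $\varepsilon$ is multiplied by a finite
geometric sum of ratio $-{\rm e}^{2\pi{\rm i}k\gamma}$, which cannot vanish for
irrational $\gamma$. Hence $F$ has finitely many zeros, and equidistribution of
the $u_j$ yields
\begin{equation}
\sigma_0(\mu)=\mbox{length of }\{u\in[0,1):F(u)>0\}.
\label{exact}
\end{equation}
This is the exact equation of state for any modulation obeying (S).

For $x=0$ it takes a closed form. We have $\varepsilon_j=-A\cos2\pi y_j$ with
$y_j=2u_0+j\beta$. The frequency $\beta$ is therefore {\it equal} to the
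electron density at $p=0$, for every misfit. The proximity of the misfit wave
vector to $4k_F$ has been noted experimentally.~\cite{Rusydi2} Put
$c=-\cos2\pi\beta$, and assume $V\le A\{c(1+2c)-\cos\pi\beta\}$. In our range of
$\gamma$ this holds whenever $V\le1.6A$, while the actual ratio is $V/A=1.1$.
Then
\begin{equation}
\mu_0(\sigma)=-A\cos\pi\sigma+kV,
\label{closed}
\end{equation}
where $k=0$, 1 and 2 for $\sigma<\beta$, $\beta<\sigma<1-\beta$ and
$\sigma>1-\beta$, respectively.

To prove eq.~(\ref{closed}), let $W$ occupy the sites whose $y_j$ is within
$\sigma/2$ of an integer. It has density $\sigma$ and minimizes
$\sum_j(\varepsilon_j-\nu)n_j$ with $\nu=-A\cos\pi\sigma$. We show that it is a
ground state at $\mu=\nu+kV$, up to boundary terms. For $k=0$, $W$ has no
adjacent electrons and so also minimizes the repulsion. For $k=2$, it has no
adjacent empty sites and so saturates $n_jn_{j+1}\ge n_j+n_{j+1}-1$. For $k=1$,
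\begin{equation}
H_0-\mu N=\sum_j(\varepsilon_j-\nu)n_j-V\times(\mbox{number of electron clusters}).
\end{equation}
Divide the chain into cells $q-\frac12\le y_j<q+\frac12$ with integer $q$, each
having two or three sites. Counting the clusters cell by cell gives a lower
bound on the energy. It is exact for $W$, which has one cluster per cell and
none across a border. The only cell pattern with more than one cluster is 101.
The middle site of a three-site cell has $|y-q|\le\frac12-\beta$, so the energy
of 101 exceeds that of 010 by
\begin{equation}
A(1+2c)\cos2\pi y-\nu-V\ \ge\ A\{c(1+2c)-\cos\pi\beta\}-V\ \ge\ 0 .
\end{equation}
Since $W$ is at least as good as 010, it minimizes every cell, as required.

Equation (\ref{closed}) has two jumps of height $V$. The first is a charge gap
at $p=0$, and its upper edge $V-A\cos\pi\beta$ marks the onset of transfer. The
second, at $\sigma=1-\beta$, locks the ladder at
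\begin{equation}
p^*=7(3-4\gamma)/\gamma\simeq2
\end{equation}
over a range of $\phi$ of width at least $V$. For $0<p<p^*$,
eq.~(\ref{equil}) becomes
\begin{equation}
\phi=E_L'(p)+V+A\sin\{\pi\gamma(p-p^*/2)/7\},
\label{curve}
\end{equation}
and for $p>p^*$ the term $V$ is replaced by $2V$.

For $x=13.6$ both harmonics are present, and we evaluate the low-doping part of
the curve directly. Energies are in eV, $|u|\le\frac12$, and numbers refer to
$\gamma\to0.7$, so that the neighbors of $u$ are $u\pm0.3$. The function
$\varepsilon$ equals 0.427, 0.488, 0.574, $-0.411$ and $-0.987$ at $|u|=0$,
0.05, 0.25, 0.35 and 0.40. It rises up to $|u|\simeq0.18$ and falls thereafter.
Take $0.17<\mu<1.066$.

Sites with $|u|\ge0.40$ are occupied, because $\varepsilon+2V<\mu$. A site with
$0.35\le|u|\le0.40$ is the lower end of a steep bond. If it were empty, the
upper end would be empty too, and filling it would cost at most
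$\varepsilon+V-\mu<0$. Thus all sites with $|u|\ge0.35$ are occupied. Every site
with $0.05\le|u|\le0.25$ touches one of these and has $\varepsilon+V>\mu$, so it
is empty.

The remaining sites form independent triples $(u-0.3,u,u+0.3)$ with $|u|<0.05$.
By symmetry let $u\ge0$. Their effective energies are
\begin{equation}
P=\varepsilon(0.3-u)+V,\qquad Q=\varepsilon(u),\qquad S=\varepsilon(0.3+u)+V .
\end{equation}
Here $P\ge Q,S$, and $P$ and $Q$ increase with $u$ while $S$ decreases. The
first electron costs $\min\{Q,S\}$. This is largest at $u_c=0.0264$, where
$Q=S=0.44$. The second electron costs the smaller of
\begin{equation}
P+S-\min\{Q,S\}\qquad\mbox{and}\qquad\max\{Q,S\}+V .
\end{equation}
For $u<u_c$ the first expression is $2V-1.62\cos2\pi u+1.50\cos4\pi u$, which
falls from 1.04 to 0.98. For $u>u_c$ it equals $P\ge0.98$. The second
expression exceeds 1.00, and is at most 1.066 for $u>u_c$. The third electron
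costs at least $Q+2V>1.5$.

For general $\gamma$ near 0.7 the same argument applies, with a density
$1-\gamma$ of fixed electrons and a density $3\gamma-2$ of triples. One electron
per triple gives exactly $\sigma=\beta$. The self-doped chain is therefore
incompressible for $0.44<\mu<0.98$. Between 0.98 and 1.07 every triple takes a
second electron, and $p$ rises from 0 to 1.

We now restore the hopping and exchange. The elementary bound
$|e-e_0|\le\lambda$ cannot decide whether a plateau survives, since the total
energy changes by an extensive amount. The following statement does.

{\it Assume (S), and let $\kappa=(2r+56)\lambda<g_0$. For any chain length, any
$\mu$ and any $g>\kappa$, the electron number of every ground state of
$K=H-\mu N$ satisfies}
\begin{equation}
N_0(\mu-g)\le N\le N_0(\mu+g),
\label{sandwich}
\end{equation}
{\it where $N_0(\mu')$ is that of any ground configuration of $H_0-\mu'N$.}

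For the proof we suppose that a ground state has $N>N_0(\mu+g)$, and construct
from it a mixed state of lower mean $K$. Let $n^*$ be the ground configuration
at $\mu+g$, and put $d_j=n_j-n_j^*$. By (S), we can cut the chain at steep
bonds into blocks $1,\dots,M$ of at most $r+1$ sites, all but the last having at
least two. After a Jordan-Wigner transformation each $T_j$ acts on three
factors of a tensor product, and it straddles at most one cut.

The first step is to show that {\it a block with $\sum d_j>0$ admits a local
change which lowers $H_0-\mu N$ by at least $\min\{g,g_0\}$}. If one of its end
bonds is inverted, we move the electron down and gain $g_0$. Otherwise, call a
maximal interval on which $d_j$ is nonzero and alternates in sign a run. No run
crosses an end bond, because either $n$ or $n^*$ would then be inverted there.
Each run has total 0 or $\pm1$, so the block contains a run $i\le j\le i'$ of
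total $+1$. On it $n=10\cdots1$ and $n^*=01\cdots0$.

Let $X=\sum_{j=i}^{i'}(\varepsilon_j-\mu)d_j$. Optimality of $n^*$ at $\mu+g$
gives $X-g+V(n^*_{i-1}+n^*_{i'+1})\ge0$. Maximality of the run gives
$d_{i-1},d_{i'+1}\ge0$. Replacing $n$ by $n^*$ on the run therefore gains
\begin{equation}
X+V(n_{i-1}+n_{i'+1})\ge g .
\end{equation}
This change is carried out by measuring and overwriting the block and its two
neighboring sites, with any choice of spins. At most $r+5$ of the $T_j$ are
affected, and their mean rises by at most $2(r+5)\lambda$.

The second step is to {\it find such a block at a mean energy cost of at most
$46\lambda$, whatever $M$ is}. Let $h_k$ be the sum of $d_j$ over the first $k$
blocks. Put $f_k=1$ if $h_k\ge1$ and $f_k=0$ otherwise. Since $h_0=0$ and
$h_M\ge1$, we extend the string $f$ by zeros for $k\le0$ and by ones for
$k\ge M$. It suffices to find $k$ with $f_{k-1}=0$ and $f_k=1$.

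Only two of the $T_j$ fail to commute with a given $f_k$, so measuring $f_k$
costs at most $2\lambda$. Ordinary bisection would then cost a multiple of
$\lambda\log M$. To remove the logarithm, we use weak measurements on the large
scales.

Let $\psi=\sum_f\psi_f$ be normalized and supported on a set $\Omega$ of
strings, and let $\chi(f)$ be a real unit vector for each $f\in\Omega$. Write
$f^k$ for $f$ with its $k$th entry flipped. The off-diagonal elements of $K$
connect $f$ only to the strings $f^k$, and they obey
$|\langle\psi_f|K|\psi_{f^k}\rangle|\le\lambda(\|\psi_f\|^2+\|\psi_{f^k}\|^2)$.
The standard localization identity~\cite{IMS} then gives
\begin{eqnarray}
\sum_i\langle\chi_i\psi|K|\chi_i\psi\rangle-\langle\psi|K|\psi\rangle
&=&-\frac12\sum_{f,f'}|\chi(f)-\chi(f')|^2\langle\psi_f|K|\psi_{f'}\rangle
\nonumber\\
&\le&\lambda\max_{f\in\Omega}\sum_{k:\,f^k\in\Omega}|\chi(f)-\chi(f^k)|^2 .
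\label{ims}
\end{eqnarray}

For adjacent intervals of indices, $B$ on the left and $B'$ on the right, define
$\Phi=\max\{\bar f(B),1-\bar f(B')\}$, where the bar denotes the average. For
$l\ge11$ put
\begin{equation}
\theta_l=\frac12+\frac14\left(\frac45\right)^{l-11},\qquad
\eta_l=\theta_l-\theta_{l+1}=\frac1{20}\left(\frac45\right)^{l-11}.
\end{equation}
Suppose that we hold a pair of intervals of length $2^{l+1}$, with
$\Phi\le\theta_{l+1}$ on the support of the state. This is true initially for a
sufficiently long pair meeting between $k=0$ and $k=1$. Halving both intervals
gives four quarters, and three adjacent pairs with values
$\Phi_1,\Phi_2,\Phi_3$.

One of these pairs again has $\Phi_i\le\theta_{l+1}$. To see this, choose a
quarter in $B$ with $\bar f\le\theta_{l+1}$. Take the first later quarter with
$\bar f\ge1-\theta_{l+1}$, which exists because $B'$ contains one. Its
predecessor has $\bar f\le\theta_{l+1}$, since $\theta_{l+1}\ge\frac12$.

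We now measure with
\begin{equation}
\chi=w/|w|,\qquad w_i=\min\{1,\max\{0,(\theta_l-\Phi_i)/\eta_l\}\}.
\end{equation}
After the outcome $i$, the $i$th pair has $\Phi_i\le\theta_l$ on the support, so
the procedure can be repeated. On $\Omega$ we have $|w|\ge1$, and hence
$|\chi(f)-\chi(f^k)|\le|w(f)-w(f^k)|$. A flip in an outer quarter affects one
$w_i$, and a flip in an inner quarter affects two, each by at most
$2^{-l}/\eta_l$. By eq.~(\ref{ims}), this level costs at most
$6\lambda\,2^{-l}\eta_l^{-2}$. All the levels together cost at most
\begin{equation}
6\lambda\sum_{l\ge11}2^{-l}\eta_l^{-2}
=\frac{2400}{2048}\cdot\frac{32}{7}\,\lambda\le6\lambda .
\end{equation}

We are left with adjacent intervals of length $2^{11}$. At least a quarter of
the entries are 0 in the left one, and at least a quarter are 1 in the right
one. Measuring entries in random order finds a 0 on the left and a 1 on the
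right, in at most $4+4$ measurements on average. At most twelve bisections
between these two entries produce the required $k$. The total cost is at most
$6\lambda+20\times2\lambda=46\lambda$.

The two steps together change the mean of $K$ by at most
$\kappa-\min\{g,g_0\}<0$, which is impossible for a ground state. This proves
the upper bound in eq.~(\ref{sandwich}). For the lower bound we take $n^*$ at
$\mu-g$ and use $-d_j$ in the second step. A run of total $-1$ then has
$X-g-V(n^*_{i-1}+n^*_{i'+1})\ge0$ and $d_{i-1},d_{i'+1}\le0$. Resetting it gains
$X-V(n_{i-1}+n_{i'+1})\ge g$, and the proof is complete.

In the thermodynamic limit, eq.~(\ref{sandwich}) says that each one-sided
derivative of $e$ is within $\kappa$ of that of $e_0$. With eq.~(\ref{equil}) we
reach the main result,
\begin{equation}
p_0(\phi-g)\le p(\phi)\le p_0(\phi+g)\qquad\mbox{for every }g>(2r+56)\lambda,
\label{main}
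\end{equation}
valid when $(2r+56)\lambda<g_0$. The curve $p_0$ is given by eqs.~(\ref{equil})
and (\ref{exact}). The linear order in $\lambda$ is optimal, as the choice
$T_j=\lambda n_j$ shows. Each plateau loses at most $\kappa$ at either edge,
while its height is unchanged. In particular, for the $x=0$ potential the ladder
holds exactly $p^*$ holes over a range of width at least $V-132\lambda$. The
proof of eq.~(\ref{sandwich}) uses no periodicity, so it also allows for Sr/Ca
disorder in $\varepsilon_j$ and $T_j$ as long as (S) holds.

Two limitations should be kept in mind. The condition $\kappa<g_0$ requires
$\lambda$ below about 5~meV for $x=0$ and 13~meV for $x=13.6$, whereas the
{\it ab initio} hoppings are of order 0.1--0.2~eV.~\cite{GL1,GL2} The numbers in
Table~I are thus exact in the localized limit, but they have no proven error bar
at the actual hopping. Also, $E_L$ is an input, so we do not predict $p(x)$
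itself. The following comparison is an estimate in this sense.

The Madelung energies of ref.~\citen{Mizuno} have a mean slope in $p$ of
$+7/6$~eV at $x=0$ and $-7/6$~eV at $x=14$. With the dielectric constant 3.4
used there, substitution raises $\phi$ by about 0.7~eV. Table~I shows that the
change of modulation raises the onset by 0.5~eV at the same time, which cancels
most of this gain. An appreciable transfer then points to a decrease of $E_L'$,
such as the strong modulation of the Ca-rich ladder would supply.~\cite{GL3}
Beyond the onset the chain resists little, 0.09~eV for the first hole, so $p$
should be controlled by the ladder. For the $x=0$ modulation, convexity of $E_L$
implies that $p>p^*$ requires $\phi$ to exceed its onset value by at least
$V+2A\cos\pi\beta=1.03$~eV. This is more than the whole Madelung shift.

In summary, we have replaced the qualitative trend of the ionic model by a
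transfer curve for the incommensurate, correlated chain. The curve is exact for
localized holes at all fillings. It shows a charge gap at the self-doped filling
for both {\it ab initio} potentials, and a second plateau at
$p^*=7(3-4\gamma)/\gamma$ for that of $x=0$. Weak hopping and exchange move the
entire curve by at most $(2r+56)\lambda$ along the potential axis and leave the
plateau values intact. Extending this control to the actual hopping remains
open.

\begin{table}
\caption{Chain parameters from refs.~\protect\citen{GL1} and
\protect\citen{GL2}, and results in the localized limit for $\gamma\to0.7$.
Energies are in eV. For $x=13.6$ the 5~K structure is used, with the fitted
phases 0.251 and 0.499 rounded to $1/4$ and $1/2$. The origin of $u$ is shifted
in both cases.}
\begin{tabular}{ccc} \hline
 & $x=0$ & $x=13.6$\\ \hline
$\varepsilon(u)$ & $-0.600\cos4\pi u$ & $1.001\cos2\pi u-0.574\cos4\pi u$\\
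$V$ & 0.661 & 0.578\\
$r$, $g_0$ & 5, 0.35 & 10, 1.0\\
range of $\mu_0$ at $p=0$ & $-0.19$ to 0.48 & 0.44 to 0.98\\
$\mu_0$ at $p=1$ & 0.66 & 1.07\\
plateau at $p^*$ & 0.85 to 1.51 & not evaluated\\ \hline
\end{tabular}
\end{table}

\end{document}
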